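\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CD{{\mathcal D}}
\newcommand\CI{{\mathcal I}}
\newcommand\CO{{\mathcal O}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBP{{\mathbb P}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\fm{{\mathfrak m}}
\newcommand\eps{\varepsilon}
\newcommand\mdr{\operatorname{mdr}}
\newcommand\Mat{\operatorname{Mat}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Frobenius derivation is unobstructed]
{The Frobenius derivation of a dense arrangement is unobstructed}
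\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CA$ be an arrangement of $d$ lines in the projective plane over $\BBF_q$.
The Frobenius derivation is logarithmic along $\CA$, and it is what prevents
freeness in the examples of Ziegler and Tsujie concerning Terao's conjecture.
We prove that for $d>3q$ this derivation extends along every deformation of
$\CA$ with constant intersection lattice. The same holds for smaller $d$, unless
the rational points on exactly one line lie on a curve of degree $3q-d$.
In particular, a non-free arrangement of more than $3q$ lines over $\BBF_q$ is
not a limit of free arrangements with the same lattice.

We also show that every arrangement of more than $3p$ lines over the prime
field $\BBF_p$ is infinitesimally rigid. In odd characteristic, the extension
theorem fails for $3q$ lines and the rigidity theorem fails for $3p$ lines.
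\end{abstract}

\maketitle

\section{Introduction}

Let $\CA$ be an arrangement of $d$ lines in the projective plane over a field
$K$, that is, a central arrangement in $K^3$. Let $L(\CA)$ be its intersection
lattice and $D(\CA)$ its module of logarithmic derivations.
If $\CA$ is free, then the roots of its characteristic polynomial
$\chi(\CA,t)$ are its exponents \cite{terao},
\cite[Thm.\ 4.137]{orlikterao}.
Terao's conjecture \cite[Conj.\ 4.138]{orlikterao} predicts that, over a fixed
field, freeness itself can be read off from $L(\CA)$.
It was evidence from the lattice that led Orlik and Terao to expect all
restrictions of reflection arrangements to be free. The proof of this was
completed by Hoge and R\"ohrle \cite{hogeroehrle}.

Terao's conjecture holds for $d\le 14$ over every field, by work of Barakat and
K\"uhne \cite{barakatkuehne}, and for $d \le 20$ over $\BBC$, by work of Anghel
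and Stan \cite{anghelstan}.
On the other hand, Ziegler \cite{ziegler} found a non-free arrangement over
$\BBF_3$ with the lattice of a free complex arrangement, and Tsujie
\cite{tsujie} recently disproved the conjecture over $\BBF_{121}$.
Both examples have the same cause. The non-free arrangement is defined over a
small field $\BBF_q$, so that the \emph{Frobenius derivation}
\[
\theta_q := x^q\partial_x + y^q\partial_y + z^q\partial_z
\]
belongs to $D(\CA)$, and its degree is too small for the exponents predicted
by the lattice.

Tsujie's two arrangements are the reductions of a single arrangement at two
different primes. This leaves open whether freeness can be lost within an
irreducible family over a field. By a theorem of Yuzvinsky \cite{yuzvinsky},
the free members of a family with constant lattice form an open set. The
obvious way to lose freeness would be to deform an arrangement over $\BBF_q$
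so that its lattice survives and $\theta_q$ does not.
In this note we show that this is impossible for sufficiently dense
arrangements.

For $\CA$ defined over $\BBF_q$, let $T(\CA)$ be the set of points of
$\BBP^2(\BBF_q)$ which lie on exactly one line of $\CA$. We call $\CA$
\emph{dense} if no non-zero form of degree $3q-d$ vanishes on $T(\CA)$.
Every arrangement with $d>3q$ is dense. For $d \le 3q$, a sufficient condition
in terms of $L(\CA)$ is given in Remark \ref{rem:dense}.
Throughout, deformations are required to preserve the lattice; see
\S\ref{ssect:def}.

\begin{theorem}
\label{main}
Let $\CA$ be a dense arrangement over $\BBF_q$, for instance one with more than
$3q$ lines. Let $R$ be a complete Noetherian local ring whose residue field
contains $\BBF_q$. Then $\theta_q$ extends to a logarithmic derivation of
degree $q$ along every deformation of $\CA$ over $R$.
\end{theorem}

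The obstructions to such an extension lie in a space whose dimension, for
$d\ge 2q+2$, is the number of rational points on no line of $\CA$. This space
is non-zero whenever $\CA$ is not free. The content of Theorem \ref{main} is
that the obstructions vanish nevertheless.

Write $\mdr \CA$ for the least degree of an element of $D(\CA)$ which is not a
multiple of the Euler derivation.

\begin{corollary}
\label{cor}
Let $\CA$ be a dense arrangement of $d \ge 2q+2$ lines over $\BBF_q$, and let
$\CA'$ be the generic fibre of a deformation of $\CA$ over a discrete valuation
ring. Then $\mdr \CA' = \mdr \CA = q$. If $\CA'$ is free, then so is $\CA$.
\end{corollary}

So if a family violates Terao's conjecture at a member with $d\ge 2q+2$ lines
defined over $\BBF_q$, then $d\le 3q$, and $T(\CA)$ is annihilated by a
non-zero form of degree $3q-d$.
In general, derivations of small degree need not survive deformation.
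Anghel, Anghel and Stan \cite{anghelanghelstan} deform a complex arrangement of
$21$ lines so as to destroy the derivation
$x^9\partial_x+y^9\partial_y+z^9\partial_z$.

Over a prime field our method controls the deformations themselves.

\begin{theorem}
\label{rigid}
Let $p$ be a prime, $K$ a field of characteristic $p$, and $\CA$ an arrangement
of $d\ge 2p+2$ lines over $\BBF_p$.
The space of deformations of $\CA$ over $K[\eps]/(\eps^2)$, modulo the trivial
ones, embeds in the space of forms of degree $3p-d$ over $K$ which vanish on
$T(\CA)$.
If $\CA$ is dense, in particular if $d>3p$, then every deformation of $\CA$ over
an Artinian local $K$-algebra with residue field $K$ is trivial.
\end{theorem}

Note that for $d>3p$ nothing is assumed about the position of the lines.
The numerical bounds cannot be lowered in odd characteristic.

\begin{proposition}
\label{sharp}
Let $q$ be odd, and let $\CA$ consist of the $3q$ lines
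\[
x=az,\qquad y=az,\qquad y-x=az \qquad (a\in \BBF_q).
\]
\begin{itemize}
\item[(i)] We have $\chi(\CA,t)=(t-1)(t-q-1)(t-2q+2)$, and $\CA$ is not free.
\item[(ii)] There is a deformation of $\CA$ over $\BBF_q[\eps]/(\eps^2)$ along
which $\theta_q$ does not extend. In particular, it is not trivial.
\item[(iii)] If $q=p$ is prime, then $\CA$ has a deformation over a discrete
valuation ring whose generic fibre is the free reflection arrangement of
$G(p,p,3)$ in characteristic $0$.
\end{itemize}
\end{proposition}

For $p=3$, part (iii) is Ziegler's example.

These results fall short of settling Terao's conjecture in families. They are
local on the space of realizations of $L(\CA)$, they leave open the arrangements
which are not dense, and they say nothing about the conjecture over $\BBC$.

The proof combines two known tools. The first is the use of $\theta_q$ as a
test for freeness, due to Ziegler \cite{ziegler} and Yoshinaga
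\cite{yoshinaga}. The latter showed that for $d\ge 2q$ an arrangement over
$\BBF_q$ is free precisely when it covers $\BBP^2(\BBF_q)$.
The second is the inflection determinant of a vector field, which classically
bounds the number of invariant lines by three times the degree; see
\cite{pereira}, and \cite{anghelstan} for its use in Terao's problem.
For $\theta_q$ this determinant vanishes identically. We show that its first
variation computes the obstruction to extending $\theta_q$.
The related question of which line arrangements lift modulo $p^2$ was studied
by Langer \cite{langer} with different methods.

Section 2 contains the facts on deformations and on derivations of Frobenius
type that we need. Theorem \ref{main} and Corollary \ref{cor} are proved in
Section 3, Theorem \ref{rigid} in Section 4, and Proposition \ref{sharp} in
Section 5. Our general reference for arrangements is \cite{orlikterao}.

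\section{Preliminaries}

\subsection{Arrangements and Their Deformations}
\label{ssect:def}

For a ring $R$ put $S_R := R[x,y,z]$, and put $S := S_K$.
We identify a derivation
$\eta = \eta_1\partial_x+\eta_2\partial_y+\eta_3\partial_z$
with the vector $(\eta_1,\eta_2,\eta_3)$. Thus $\eta(\alpha)=\alpha(\eta)$ for a
linear form $\alpha$. The \emph{degree} of a homogeneous derivation is that of
its coefficients, and $\theta_E = (x,y,z)$ is the Euler derivation.
For two derivations $\vartheta$ and $\eta$ we write
\[
\nabla_\vartheta\eta := (\vartheta(\eta_1),\vartheta(\eta_2),\vartheta(\eta_3)).
\]

Let $\CA$ be an arrangement of $d\ge1$ lines over $K$. Fix an equation
$\alpha_H$ for each $H\in\CA$, and put $Q := \prod_H\alpha_H$.
Let $R$ be a local ring with maximal ideal $\fm$ and residue field $K$.
A \emph{deformation} $\CA_R$ of $\CA$ over $R$ is a family of linear forms
$\tilde\alpha_H\in S_R$, given up to units and reducing to the $\alpha_H$, such
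that
\[
\det(\tilde\alpha_H,\tilde\alpha_{H'},\tilde\alpha_{H''})=0
\quad\text{whenever $H, H', H''$ are concurrent.}
\]
If $R$ is a domain, then the \emph{generic fibre}, which is the arrangement
defined by the $\tilde\alpha_H$ over the field of fractions, has the same lattice
as $\CA$. If $R$ is a $K$-algebra, then $\CA_R$ is \emph{trivial} if it arises
from $\CA$ by a linear change of coordinates congruent to the identity modulo
$\fm$.

We put $Q_R := \prod_H\tilde\alpha_H$ and
\[
D(\CA_R) := \{\vartheta\in S_R^3 \mid
\vartheta(\tilde\alpha_H)\in\tilde\alpha_H S_R \text{ for all } H\in\CA\}.
\]
Derivations satisfying this condition are called \emph{logarithmic}.
Let $\CD_R\subseteq\CO^3$ be the sheaf on $\BBP^2_R$ associated with
$D(\CA_R)$, and let $\CD:=\CD_K$.
A section of $\CD_R(k)$ over an open set $U$ is a homogeneous logarithmic
derivation of degree $k$ which is regular on the cone over $U$.
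If $R$ is Artinian, then $\BBP^2_R$ and $\BBP^2_K$ have the same open sets.

\begin{lemma}
\label{lem:log}
The following hold in every localization of $S_R$.
\begin{itemize}
\item[(i)] An element divisible by several of the $\tilde\alpha_H$ is divisible
by their product.
\item[(ii)] The determinant of three logarithmic derivations is divisible by
$Q_R$.
\item[(iii)] If $\vartheta$ and $\eta$ are logarithmic, then so is
$\nabla_\vartheta\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $H\ne H'$ the forms $\tilde\alpha_H$ and $\tilde\alpha_{H'}$ are part of a
system of coordinates, so each is a non-zero-divisor modulo the other. This gives
(i) by induction. In coordinates with $x=\tilde\alpha_H$, the first coefficient
of a logarithmic derivation is divisible by $x$, so (ii) follows from (i).
For (iii), note that
$(\nabla_\vartheta\eta)(\tilde\alpha_H)=\vartheta(\eta(\tilde\alpha_H))$ and that
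$\vartheta$ preserves the ideal $(\tilde\alpha_H)$.
\end{proof}

The next lemma is where we use that the lattice is preserved.

\begin{lemma}
\label{lem:local}
Let $R'\to R$ be a surjection of Artinian local rings, let $\CA_{R'}$ be a
deformation of $\CA$, and let $\CA_R$ be its reduction. Then the map of sheaves
$\CD_{R'}\to\CD_R$ is surjective.
\end{lemma}

\begin{proof}
Near a point $P$, only the lines $H_1,\ldots,H_m$ through $P$ impose conditions.
We may assume that $m\ge1$. By the definition of a deformation, there are
coordinates over $R'$ in which the corresponding forms are, up to units,
$\tilde\alpha_1=x$ and $\tilde\alpha_i=y-c_ix$ for $2\le i\le m$.
The derivations
\begin{equation}
\label{eq:gen}
\partial_z,\qquad x\partial_x+y\partial_y,\qquad
\tilde\alpha_2\cdots\tilde\alpha_m\,\partial_y
\end{equation}
are logarithmic near $P$ over $R'$, so it suffices to see that they generate
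$\CD_R$ there. After subtracting multiples of the first two, a logarithmic
derivation over $R$ takes the form $g\,\partial_y$. Then $g$ is divisible by each
of $\tilde\alpha_2,\ldots,\tilde\alpha_m$, and Lemma \ref{lem:log}(i) applies.
\end{proof}

The \emph{inflection determinant} of a homogeneous derivation $\vartheta$ of
degree $r$ is
\[
I(\vartheta) := \det(\theta_E,\vartheta,\nabla_\vartheta\vartheta).
\]
It is homogeneous of degree $3r$. If $\vartheta$ is logarithmic, then $Q_R$
divides $I(\vartheta)$, by Lemma \ref{lem:log}.
A \emph{fixed point} of $\vartheta$ is a point of the projective plane at which
$\vartheta$ is proportional to $\theta_E$.

\begin{lemma}
\label{lem:infl}
Let $P$ be an $R$-valued fixed point of a homogeneous derivation $\vartheta$
which is regular near $P$. Then $I(\vartheta)$ lies in the square of the ideal
of $P$.
\end{lemma}

\begin{proof}
We may assume that $z$ is invertible near $P$. For homogeneous $h$, replacing
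$\vartheta$ by $\vartheta-h\theta_E$ changes $\nabla_\vartheta\vartheta$ by a
combination of $\vartheta$ and $\theta_E$, so it does not change $I(\vartheta)$.
Take $h=\vartheta_3/z$. Then the coefficients of $\vartheta$, and hence those of
$\nabla_\vartheta\vartheta$, lie in the ideal of $P$.
\end{proof}

\subsection{Derivations of Frobenius Type}
\label{ssect:frob}

From now on $K$ has characteristic $p>0$. We say that a homogeneous derivation
$\theta\in S^3$ of degree $r>0$ is of \emph{Frobenius type} if
\begin{itemize}
\item its coefficients lie in $K[x^p,y^p,z^p]$,
\item they have no common zero in $\BBP^2(\overline K)$, and
\item all fixed points of $\theta$ are $K$-rational.
\end{itemize}
These conditions do not depend on the coordinates. If $\BBF_q\subseteq K$, then
$\theta_q$ is of Frobenius type, and its set of fixed points is
$\BBP^2(\BBF_q)$.

Let $\theta$ be of Frobenius type. Then $p$ divides $r$, and
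$\nabla_\eta\theta=0$ for every $\eta$. Since $\nabla_\theta\theta_E=\theta$, the
Leibniz rule gives
\begin{equation}
\label{eq:leibniz}
\theta\big(\det(\theta_E,\theta,\eta)\big)
=\det(\theta_E,\theta,\nabla_\theta\eta).
\end{equation}
If a vector $v$ represents a fixed point, then $\theta$ takes the value
$\lambda v$ at $v$, with $\lambda\ne0$. So for $G$ homogeneous of degree $k$ and
regular at $v$, Euler's formula yields
\begin{equation}
\label{eq:euler}
\theta(G)(v)=k\lambda\,G(v).
\end{equation}
In the chart $z=1$ the fixed points are defined by
\begin{equation}
\label{eq:fix}
\theta_1-x\theta_3=\theta_2-y\theta_3=0 .
\end{equation}
The Jacobian matrix of these equations is the scalar $-\theta_3$, which does not
vanish at a fixed point. Thus the fixed points form a finite reduced scheme.
Moreover, let $\vartheta$ be a lift of $\theta$ to an Artinian local ring $R$,
regular near a fixed point $P$. By Hensel's lemma, $P$ lifts to an $R$-valued
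fixed point of $\vartheta$.

Suppose in addition that $\theta\in D(\CA)$. Let $Z$ be the set of fixed points
on no line of $\CA$, and let $T$ be the set of those on exactly one line.
Taking $\alpha_H$ as a coordinate, we see that
\begin{equation}
\label{eq:pth}
\theta(\alpha_H)\in\alpha_H^p\,S \qquad\text{for all } H\in\CA .
\end{equation}
For a local section $\eta$ of $\CD$ put
$\omega(\eta):=\det(\theta_E,\theta,\eta)/Q$.

\begin{lemma}
\label{lem:seq}
There is an exact sequence
\[
0\longrightarrow\CO(-1)\oplus\CO(-r)
\xrightarrow{\ (\theta_E,\,\theta)\ }\CD
\xrightarrow{\ \omega\ }\CI_Z(r+1-d)\longrightarrow0,
\]
where $\CI_Z$ is the ideal sheaf of the reduced set $Z$.
\end{lemma}

\begin{proof}
Away from the fixed points, $\theta_E$ and $\theta$ are independent and form a
basis of $\ker\omega$. The coefficients of a section of $\ker\omega$ in this basis
extend across the finitely many fixed points. This identifies the kernel.

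Away from the lines of $\CA$ we have $\CD=\CO^3$. There the image of $\omega$ is
the ideal generated by the $2\times2$ minors of $(\theta_E,\theta)$, which is
$\CI_Z$. It remains to show that $\omega$ is onto at a point $P$ lying on
$m\ge1$ lines. Let $x=0$ be one of them.

Suppose that $P$ is not fixed. Then $m=1$, because two lines of $\CA$ meet in a
fixed point. Two of the three minors vanish on $x=0$, so the third,
$y\theta_3-z\theta_2$, does not vanish at $P$. Hence $\omega(x\partial_x)$ is a
unit at $P$.

Suppose that $P$ is fixed, say $P=(0:0:1)$. In the chart $z=1$ we have
$\det(\theta_E,\theta,\partial_y)=\pm(\theta_1-x\theta_3)$. By \eqref{eq:pth},
this is $x$ times a unit at $P$. So $\omega$ maps the last derivation in
\eqref{eq:gen} to a unit.
\end{proof}

We shall use repeatedly that $H^1(\BBP^2_K,\CO(k))=0$ for all $k$.

\section{Proof of Theorem \ref{main}}

We prove the following more general statement.

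\begin{theorem}
\label{general}
Let $\theta\in D(\CA)$ be of Frobenius type and of degree $r$. Assume that no
non-zero form of degree $3r-d$ vanishes on $T$. Let $\CA_R$ be a deformation of
$\CA$ over a complete Noetherian local ring. Then $\theta$ lifts to an element of
$D(\CA_R)$ of degree $r$.
\end{theorem}

Theorem \ref{main} is the case $\theta=\theta_q$, since the condition on $T(\CA)$
is not affected by extending the field.

\begin{proof}
A derivation is logarithmic over $R$ as soon as it is logarithmic modulo every
power of $\fm$. So it suffices to treat a surjection $R'\to R$ of Artinian local
rings whose kernel is generated by an element $\eps\ne0$ annihilated by the
maximal ideal of $R'$. We are given a deformation $\CA_{R'}$ and a lift
$\theta_R\in D(\CA_R)$ of $\theta$ of degree $r$, and we must lift $\theta_R$ to
$D(\CA_{R'})$.

\emph{Step 1. The obstruction is represented by a form $G$.}
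Choose any homogeneous lift $\theta'\in S_{R'}^3$ of $\theta_R$. By Lemma
\ref{lem:local}, there are an open cover $(U_i)$ of the plane and sections
$\vartheta_i$ of $\CD_{R'}(r)$ over $U_i$ which lift $\theta_R$. Write
\[
\theta'=\vartheta_i+\eps\eta_i ,
\]
where $\eta_i$ is a section of $\CO(r)^3$ over $U_i\subseteq\BBP^2_K$.
The derivation $\eps(\eta_i-\eta_j)$ is logarithmic. As
$S_{R'}/(\tilde\alpha_H)$ is flat over $R'$, it follows that $\eta_i-\eta_j$ is a
section of $\CD(r)$. Put
\[
G_i:=\det(\theta_E,\theta,\eta_i).
\]
The quotients $(G_i-G_j)/Q$ form a $1$-cocycle with values in $\CO(2r+1-d)$, and
this cocycle is a coboundary. Hence there are a form $G\in S$ of degree $2r+1$
and sections $f_i$ of $\CO(2r+1-d)$ over $U_i$ with
\begin{equation}
\label{eq:G}
G=G_i+Qf_i .
\end{equation}

\emph{Step 2. The variation of the inflection determinant.}
We have $\nabla_{\eta_i}\theta=0$, so
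$\nabla_{\theta'}\theta'=\nabla_{\vartheta_i}\vartheta_i+\eps\nabla_\theta\eta_i$.
Also $\eps\nabla_{\vartheta_i}\vartheta_i=\eps\nabla_\theta\theta=0$.
Together with \eqref{eq:leibniz}, this gives
\[
I(\theta')=I(\vartheta_i)+\eps\det(\theta_E,\theta,\nabla_\theta\eta_i)
=I(\vartheta_i)+\eps\,\theta(G_i).
\]
By \eqref{eq:G}, we obtain on $U_i$
\begin{equation}
\label{eq:key}
I(\theta')-\eps\,\theta(G)=I(\vartheta_i)-\eps\,\theta(Qf_i).
\end{equation}
Both terms on the right are divisible by $Q_{R'}$, since $\vartheta_i$ and
$\theta$ are logarithmic. The left side is a form of degree $3r$, and $Q_{R'}$ is
not a zero-divisor. So the local quotients glue, and
\begin{equation}
\label{eq:F}
I(\theta')-\eps\,\theta(G)=Q_{R'}F
\end{equation}
for a form $F\in S_{R'}$ of degree $3r-d$.

\emph{Step 3. The form $F$ is zero.}
This is clear if $d>3r$. In general, let $P\in T$ lie in $U_i$ and on the line
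$H$. Let $P'$ be the $R'$-valued fixed point of $\vartheta_i$ which lifts $P$.
We claim that $F(P')=0$.

First, $\tilde\alpha_H$ vanishes at $P'$. Indeed, let $v'$ represent $P'$, so that
$\vartheta_i$ takes the value $\lambda'v'$ at $v'$ for a unit $\lambda'$.
Writing $\vartheta_i(\tilde\alpha_H)=h\tilde\alpha_H$, we get
$(\lambda'-h(v'))\,\tilde\alpha_H(v')=0$. By \eqref{eq:pth}, $h(v')$ lies in the
maximal ideal, so $\tilde\alpha_H(v')=0$.

Next, $I(\vartheta_i)$ lies in the square of the ideal of $P'$, by Lemma
\ref{lem:infl}. The same is true of $\eps\,\theta(Qf_i)$. To see this, write
$Qf_i=\alpha_Hu$, where $u$ has degree $2r$. Then
\[
\theta(Qf_i)=\theta(\alpha_H)\,u+\alpha_H\,\theta(u).
\]
The first summand is divisible by $\alpha_H^2$, by \eqref{eq:pth}. In the second,
$\theta(u)$ vanishes at $P$, by \eqref{eq:euler} and because $p$ divides $r$.

By \eqref{eq:key} and \eqref{eq:F}, the product $Q_{R'}F$ therefore lies in the
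square of the ideal of $P'$. Near $P$, the form $Q_{R'}$ is a unit times the
coordinate $\tilde\alpha_H$. Differentiating with respect to this coordinate and
evaluating at $P'$ proves the claim.

Evaluation at the points $P'$, for $P\in T$, is a map from the free $R'$-module
of forms of degree $3r-d$ to $(R')^{T}$. By hypothesis it is injective modulo the
maximal ideal, so it is injective. Hence $F=0$.

\emph{Step 4. The form $G$ vanishes on $Z$.}
We now have $I(\theta')=\eps\,\theta(G)$. Let $P\in Z$, and evaluate this identity
at the $R'$-valued fixed point of $\theta'$ which lifts $P$. The left side
vanishes there, so $\theta(G)(P)=0$. Since $\deg G=2r+1\equiv1 \pmod p$, equation
\eqref{eq:euler} shows that $G(P)=0$.

\emph{Step 5. Gluing.}
Each $G_i$ vanishes on $Z\cap U_i$, while $Q$ vanishes nowhere on $Z$. So $f_i$ is
a section of $\CI_Z(2r+1-d)$, by \eqref{eq:G} and Step 4.
We are free to add a section of $\CD(r)$ to $\eta_i$, as this only changes the
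choice of $\vartheta_i$. By Lemma \ref{lem:seq}, after refining the cover we can
thus achieve $G_i=G$ for all $i$. Then the $\eta_i-\eta_j$ form a $1$-cocycle with
values in $(\ker\omega)(r)\cong\CO(r-1)\oplus\CO$, which again is a coboundary.
After one more modification, the $\eta_i$ glue to a derivation $\eta\in S^3$ of
degree $r$. Now $\theta'-\eps\eta$ is logarithmic and lifts $\theta_R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We apply Lemma \ref{lem:seq} to $\theta_q$. Since $d\ge2q+2$, every element of
$D(\CA)$ of degree at most $q$ is a combination of $\theta_E$ and $\theta_q$.
Hence $\mdr\CA=q$.

Let $R$ be the valuation ring. In each degree, $D(\CA)$ and $D(\CA')$ are the
kernels of one matrix over $R$, taken over the residue field and over the field
of fractions, respectively. So the dimension for $\CA'$ is at most that for $\CA$,
and $\mdr\CA'\ge q$.
Extending the field does not change $\mdr\CA'$, so for the reverse inequality we
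may assume that $R$ is complete. By Theorem \ref{main}, $\theta_q$ lifts to
$D(\CA_R)$. The lift is not proportional to $\theta_E$, because its reduction is
not. Thus $\mdr\CA'=q$.

Suppose that $\CA'$ is free. The module $D(\CA')$ has the multiples of $\theta_E$
as a direct summand, so $q$ is one of the exponents. The factorization theorem
gives $\chi(\CA,q)=\chi(\CA',q)=0$. But $\chi(\CA,q)$ counts the vectors of
$\BBF_q^3$ on no member of $\CA$ \cite[Thm.\ 2.69]{orlikterao}, so $Z$ is empty.
The sequence in Lemma \ref{lem:seq} then splits, and $\CA$ is free with exponents
$1$, $q$, $d-q-1$, in accordance with \cite{yoshinaga}.
\end{proof}

\begin{remark}
\label{rem:dense}
Let $k=3q-d\ge0$, and write $|\CA^H|$ for the number of intersection points on
$H$. Then $\CA$ is dense provided it contains distinct lines $H_0,\ldots,H_k$ with
$|\CA^{H_i}|\le q-i$ for all $i$. For then $H_i$ carries at least $i+1$ points of
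$T(\CA)$, none of which lies on another line. A form of degree $k$ vanishing on
$T(\CA)$ is therefore divisible, in turn, by
$\alpha_{H_k},\ldots,\alpha_{H_0}$, and so it is zero.
\end{remark}

\section{Proof of Theorem \ref{rigid}}

In this section $\theta=\theta_p$, and \emph{rational} means defined over
$\BBF_p$. Along a rational line $L$ with equation $\alpha_L$, both $\theta_E$ and
$\theta$ take values in $\ker\alpha_L$. Hence there is a binary form $M_L$ of
degree $p+1$ such that, for all $\eta$,
\begin{equation}
\label{eq:M}
\det(\theta_E,\theta,\eta)=M_L\cdot\alpha_L(\eta)\quad\text{on } L .
\end{equation}
In rational coordinates $s,t$ on $L$, the form $M_L$ is a non-zero multiple of
$s^pt-st^p$.

\begin{lemma}
\label{lem:kernel}
Let $G\in S$ be a form of degree $2p+1$. Then $\theta(G)=0$ if and only if
$G=\det(\theta_E,\theta,A\theta)$ for some $A\in\Mat_3(K)$.
\end{lemma}

\begin{proof}
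Such determinants are annihilated by $\theta$, by \eqref{eq:leibniz}.
Conversely, suppose that $\theta(G)=0$. On a rational line $L$, the derivation
$\theta$ restricts to $s^p\partial_s+t^p\partial_t$. Thus the polynomial
$g(s):=G|_L(s,1)$ satisfies
\[
(s^p-s)\,g'+g=0 .
\]
It follows that $g/(s^p-s)$ is a polynomial of degree at most $p+1$ with zero
derivative, so it has the form $as^p+b$. In other words,
\begin{equation}
\label{eq:GL}
G|_L=M_L\cdot\beta_L(\theta)
\end{equation}
for a linear form $\beta_L$ on $L$. The zeros of $M_L$ are simple, and
$\beta_L(\theta)$ has a single zero unless $\beta_L=0$. So if $G|_L$ has two
distinct multiple zeros, then $G|_L=0$.

Consider the four lines with equations $x$, $y$, $z$ and $x+y+z$. Sending $A$ to
the four restrictions $(\alpha_L\circ A)|_L$ defines a linear map
$\Mat_3(K)\to K^8$. Its kernel consists of the scalar matrices, so it is onto. By
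\eqref{eq:M} and \eqref{eq:GL}, after subtracting some
$\det(\theta_E,\theta,A\theta)$ we may assume that $G$ vanishes on these four
lines.

If $G$ vanishes on two lines, then it vanishes to order at least two at their
common point. By the first paragraph, it then vanishes on every rational line
through two such points. Starting from four lines in general position, the
operations of intersecting and joining produce all $p^2+p+1$ rational lines,
because $\BBF_p$ is a prime field. Since $p^2+p+1>2p+1$, we conclude that $G=0$.
\end{proof}

We turn to the theorem. Let $R'=K[\eps]/(\eps^2)$. A deformation over $R'$ is
given by forms $\tilde\alpha_H=\alpha_H+\eps\beta_H$, where only the restriction
of $\beta_H$ to $H$ matters, and the conditions on the $\beta_H$ are linear.
We follow the proof of Theorem \ref{general} with $R=K$ and $\theta'=\theta$.
Its hypothesis on $T$ is not used before the last paragraph of Step 3.

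Modulo $\tilde\alpha_H$ we have $\alpha_H^p=0$, and hence
$\theta(\tilde\alpha_H)=\eps\beta_H(\theta)$. Since
$\theta-\eps\eta_i$ is logarithmic, this means that
$\alpha_H(\eta_i)=\beta_H(\theta)$ on $H$. By \eqref{eq:G} and \eqref{eq:M},
\begin{equation}
\label{eq:GH}
G|_H=M_H\cdot\beta_H(\theta)\qquad\text{for all } H\in\CA .
\end{equation}
As $\deg G<d$, these equations determine $G$, and $G$ depends linearly on the
deformation. Because $I(\theta)=0$, equation \eqref{eq:F} says that
$F=-\eps F_0$ and $\theta(G)=QF_0$ for a form $F_0\in S$ of degree $3p-d$. By the
claim in Step 3, $F_0$ vanishes on $T(\CA)$.

We determine the kernel of the linear map $(\beta_H)\mapsto F_0$. By Lemma
\ref{lem:kernel}, we have $F_0=0$ if and only if $G=\det(\theta_E,\theta,A\theta)$
for some $A$. By \eqref{eq:M} and \eqref{eq:GH}, the latter holds if and only if
$\beta_H$ and $\alpha_H\circ A$ agree on $H$ for all $H\in\CA$. This says that the
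deformation is induced by the change of coordinates $1+\eps A$. The first
assertion follows.

Now let $\CA$ be dense, so that all deformations over $K[\eps]/(\eps^2)$ are
trivial. Let $R\ne K$ be an Artinian local $K$-algebra with residue field $K$, and
choose $0\ne\eps\in\fm$ with $\eps\fm=0$. By induction on the length of $R$, a
deformation over $R$ takes the form $\alpha_H+\eps\beta_H$ after a change of
coordinates. The $\beta_H$ satisfy the same linear conditions as above, so a
further change of coordinates $1+\eps A$ removes them. This completes the proof
of Theorem \ref{rigid}. \qed

\begin{remark}
The field has to be prime here. Let $q$ be a proper power of $p$. Take the line
$z=0$ and the lines $\ell(x,y)=az$, where $a\in\BBF_q$ and $\ell$ runs through
$p+1$ pairwise non-proportional linear forms over $\BBF_p$. These are
$(p+1)q+1>3q$ lines. The map $a\mapsto a+\eps a^p$ is $\BBF_p$-linear, so applying
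it to the constants $a$ gives a deformation. This deformation is not trivial,
since $a\mapsto a^p$ is not an affine function on $\BBF_q$.
Theorem \ref{main} still applies to it.
\end{remark}

\section{Proof of Proposition \ref{sharp}}

The multiple points of $\CA$ are the $q^2$ rational points with $z\ne0$, which
are triple, and three points of multiplicity $q$ on the line $z=0$. This gives the
formula for $\chi(\CA,t)$. If $\CA$ were free, then $\mdr\CA$ would be $q+1$.
But $\theta_q\in D(\CA)$, and so (i) holds.

The deformations in (ii) and (iii) come from one construction. Let $R$ be a local
ring with residue field $\BBF_q$, let $\eps\in\fm$, and let $e\colon\BBF_q\to R$
satisfy
\[
e(a)\equiv a \pmod \fm,\qquad e(a+b)=e(a)+e(b)+\eps\,e(a)e(b).
\]
Then the forms
\begin{equation}
\label{eq:ex}
x-e(a)z,\qquad y-e(b)z,\qquad y-x-e(c)(z+\eps x)\qquad(a,b,c\in\BBF_q)
\end{equation}
define a deformation of $\CA$. Indeed, each of the three families lies in a
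pencil, and for $b=a+c$ the three forms vanish at $(e(a),e(b),1)$.

For (iii), let $\zeta$ be a primitive $p$-th root of unity. Take $R=\BBZ_p[\zeta]$,
$\eps=\zeta-1$ and $e(a)=(\zeta^a-1)/\eps$. In the coordinates $X=z+\eps x$,
$Y=z+\eps y$ and $z$, the generic fibre consists of the lines $X=\zeta^az$,
$Y=\zeta^bz$ and $Y=\zeta^cX$. This is the reflection arrangement of $G(p,p,3)$,
which is free \cite[Cor.\ 6.86]{orlikterao}.

For (ii), take $R=\BBF_q[\eps]/(\eps^2)$ and $e(a)=a+\eps a^2/2$. Suppose that
$\theta_q+\eps\eta$ is logarithmic, with $\eta$ of degree $q$. As in Section 4,
for each form $\alpha+\eps\beta$ in \eqref{eq:ex} we get
$\alpha(\eta)=-\beta(\theta_q)$ on the line $\alpha=0$. Explicitly,
\begin{align*}
\eta_1-a\eta_3&=\tfrac12a^2z^q &&\text{on } x=az,\\
\eta_2-b\eta_3&=\tfrac12b^2z^q &&\text{on } y=bz,\\
\eta_2-\eta_1-c\eta_3&=cx^q+\tfrac12c^2z^q &&\text{on } y-x=cz.
\end{align*}
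Put $f(u):=u^q-uz^{q-1}$. Multiplying by $z$, we find linear forms
$\ell_1,\ell_2,\ell_3$ with
\begin{align*}
z\eta_1-x\eta_3&=\tfrac12x^2z^{q-1}+\ell_1f(x),\\
z\eta_2-y\eta_3&=\tfrac12y^2z^{q-1}+\ell_2f(y),\\
z(\eta_2-\eta_1)-(y-x)\eta_3
&=(y-x)x^q+\tfrac12(y-x)^2z^{q-1}+\ell_3\big(f(y)-f(x)\big).
\end{align*}
Subtracting the first and the third equation from the second gives
\[
(\ell_2-\ell_3)f(y)=(\ell_1-\ell_3+y-x)f(x).
\]
Since $f(x)$ and $f(y)$ are coprime of degree $q>1$, both linear factors vanish.
Hence $\ell_1-\ell_2=x-y$.
On the other hand, setting $z=0$ in the first two equations yields
$\ell_1x^{q-1}=-\eta_3=\ell_2y^{q-1}$ on that line. As $q\ge3$, both $\ell_1$ and
$\ell_2$ vanish there. This contradicts $\ell_1-\ell_2=x-y$, so $\theta_q$ does
not extend. \qed

\end{document}
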